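\documentclass[12pt,a4paper]{amsart}
\usepackage[hmargin=2.5cm,vmargin=2.2cm]{geometry}
\usepackage{amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{theointro}{Theorem}
\newtheorem{corintro}[theointro]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}{Claim}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\inv}{^{-1}}
\newcommand{\MF}{\mathscr{M}(F)}
\newcommand{\B}{\mathscr{B}}
\newcommand{\A}{\mathscr{A}}
\DeclareMathOperator{\algrk}{alg-rk}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Min}{Min}

\begin{document}

\title[Flat closing in Coxeter groups and Tits buildings]{Flat closing for arbitrary subgroups of Coxeter groups and for convex subsets of Tits buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
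Let $\Gamma$ be any subgroup of a Coxeter group, and let $m$ be the largest rank of a free abelian subgroup of $\Gamma$. We show that an orbit of $\Gamma$ has $O(R^m)$ points near any flat ball of radius $R$ in the Davis complex. The exponent is optimal. In particular, if an $n$--flat stays close to an orbit, then $\Gamma$ contains $\Z^n$. This removes the convexity and cocompactness hypotheses from a theorem of Caprace and Haglund, and answers their question on CAT(0) convex subsets. We also prove flat closing for every group acting geometrically on a CAT(0) convex subset of a locally finite building. Finally, the resulting criterion for hyperbolicity does not extend to undistorted subgroups: we construct one which contains no $\Z^2$ and is not finitely presented.
\end{abstract}

\maketitle

\section*{Introduction}

Suppose that a group $\Gamma$ acts properly and cocompactly on a proper CAT(0) space $X$. An \textbf{$n$--flat} of $X$ is a subset isometric to Euclidean $n$-space. Write $\rk(X)$ for the largest dimension of a flat, and $\algrk(\Gamma)$ for the largest rank of a free abelian subgroup of $\Gamma$. The flat torus theorem \cite[II.7.2]{BH99} gives $\algrk(\Gamma)\le\rk(X)$. The flat closing problem of Gromov \cite[\S6.B$_3$]{Gro93} asks for the reverse inequality. Martelli \cite{Mar25} has recently shown that it fails in general. Positive results include the following.
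\begin{itemize}
\item Equality holds if $\Gamma$ is a subgroup of a Coxeter group $W$ and $X$ is an intersection of half-spaces, or a convex subcomplex, of the Davis complex $|W|_0$ (Caprace--Haglund \cite[Theorem~1 and Corollary~2]{CH09}).
\item Equality holds if $X$ is a whole locally finite building (Ciobotaru \cite{Cio14}, who also treats non-discrete groups; see \cite{BaBr95,CZ13} for earlier work on Euclidean buildings and on products).
\item There are closing theorems for compact special groups (see Genevois \cite{Gen17}) and for hierarchically hyperbolic groups (Azuelos--Hagen \cite{AH26}).
\end{itemize}

Caprace and Haglund asked whether their theorem survives when $X$ is merely a CAT(0) convex subset of $|W|_0$. The difficulty is that $\Gamma$ need not be cocompact on the intersection of the half-spaces containing $X$. Our first result shows that no hypothesis on $\Gamma$ is needed at all, and it is quantitative. Coxeter systems have finite rank throughout, and $o$ is the base vertex of $|W|_0$.

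\begin{theointro}\label{thm:count}
For every Coxeter system $(W,S)$ and every $D>0$ there is a constant $C$ with the following property. If $\Gamma$ is any subgroup of $W$, and $B$ is a ball of radius $R\ge1$ in any flat of $|W|_0$, then
$$\#\{\gamma\in\Gamma \mid d(\gamma o,B)\le D\}\le C R^{\algrk(\Gamma)}.$$
\end{theointro}

The exponent is optimal for every $\Gamma$. Indeed, a subgroup $\Z^m\le\Gamma$ acts cocompactly on an $m$--flat, and for large $D$ the left-hand side then grows at least like $R^m$.

\begin{corintro}\label{cor:density}
Let $\Gamma$ be any subgroup of $W$ and let $F$ be an $n$--flat of $|W|_0$. Assume that a bounded neighbourhood of $\Gamma o$ contains $F$, or just a fixed positive proportion of the volume of arbitrarily large balls of $F$. Then $\Gamma$ contains a free abelian group of rank $n$.
\end{corintro}

\begin{proof}
The $D$--neighbourhood of a single point meets $F$ in a set of bounded volume. By Theorem~\ref{thm:count}, the $D$--neighbourhood of $\Gamma o$ therefore meets a ball of radius $R$ of $F$ in volume $O(R^{\algrk(\Gamma)})$. Hence $\algrk(\Gamma)\ge n$.
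\end{proof}

Together with the flat torus theorem and the flat plane theorem \cite[III.H.1.5]{BH99}, this answers the question of Caprace and Haglund:

\begin{corintro}\label{cor:convex}
Let $\Gamma\le W$ act cocompactly on a nonempty closed CAT(0) convex subset $X$ of $|W|_0$. Then $\rk(X)=\algrk(\Gamma)$. In particular $\Gamma$ is hyperbolic if and only if it does not contain $\Z^2$.
\end{corintro}

The Davis complex is the realization of a thin building. By a different argument, which needs no residual finiteness, Corollary~\ref{cor:convex} extends to all locally finite buildings. The next theorem thus contains both the theorem of Caprace--Haglund and the discrete case of that of Ciobotaru.

\begin{theointro}\label{thm:building}
Let $\B$ be a locally finite building of any type $(W,S)$, and let $\Gamma$ be a group of type-preserving automorphisms of $\B$. Suppose that $\Gamma$ acts properly and cocompactly on a nonempty closed convex subset $X$ of the CAT(0) realization $|\B|_0$. Then $\rk(X)=\algrk(\Gamma)$. In particular $\Gamma$ is hyperbolic if and only if it does not contain $\Z^2$.
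\end{theointro}

A subgroup as in Corollary~\ref{cor:convex} is finitely generated and undistorted in $W$. It is natural to hope that these two properties already suffice for the hyperbolicity criterion. They do not:

\begin{theointro}\label{thm:example}
There is a right-angled Coxeter group with a finitely generated undistorted subgroup which does not contain $\Z^2$ and is not finitely presented, hence not hyperbolic.
\end{theointro}

The subgroup is isomorphic to the Bestvina--Brady group of a cycle. Its standard embedding in a right-angled Artin group is quadratically distorted \cite{Tr17}, and the point is to find another one.

Two questions are not settled here. We do not know whether flats may be replaced by quasi-flats in Corollary~\ref{cor:density}, nor whether that corollary holds for discrete groups acting on thick buildings.

Section~\ref{sec:prelim} fixes the notation and states the two results of \cite{CH09} on which we rely.

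Section~\ref{sec:parabolic} shows that every flat is close to a product of Euclidean spaces and of factors in which it projects to a line. Theorem~\ref{thm:count} is deduced in Section~\ref{sec:count}.

Section~\ref{sec:busemann} contains a general criterion for finding free abelian subgroups in CAT(0) groups. It is applied to buildings in Section~\ref{sec:buildings}.

Theorem~\ref{thm:example} is proved in Section~\ref{sec:example}, which can be read independently.

\section{Preliminaries}\label{sec:prelim}

We refer to \cite{BH99} for CAT(0) spaces and to \cite{AB08,Da08} for Davis complexes and buildings.

\begin{lem}\label{lem:flats}
Let $F$ be a flat in a complete CAT(0) space $Y$.
\begin{enumerate}
\item[(i)] If $F$ lies in a bounded neighbourhood of a closed convex set $Y'$, then the nearest point projection to $Y'$ maps $F$ isometrically onto a flat.
\item[(ii)] If $Y=Y_1\times\dots\times Y_k$, then the projection $F_i$ of $F$ to $Y_i$ is a flat, and the map $F\to F_i$ is affine.
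\end{enumerate}
\end{lem}

\begin{proof}
(i) The distance to $Y'$ is convex and bounded on $F$, hence constant. Apply \cite[II.2.12]{BH99} to each line of $F$.

(ii) Lines of $F$ project to geodesics of constant speed, and parallel lines give the same speed. So the distance between the projections of $x,y\in F$ is a seminorm of $x-y$. Thus $F_i$ is convex and isometric to a normed space. Being CAT(0), it is Euclidean.
\end{proof}

Let $K$ be the chamber of $|W|_0$ with centre $o$, and let $\ell$ be the word length on $W$. The quantities $\ell(w)$ and $d(o,wo)$ agree up to a bounded factor. For $J\subset S$ put $W_J=\la J\ra$. Then $|W_J|_0$ is a closed convex subcomplex of $|W|_0$. It is the metric product of the $|W_{J_i}|_0$, where the $J_i$ are the irreducible components of $J$. If $J_i$ is of affine type, then $|W_{J_i}|_0$ is a Euclidean space with the usual action of $W_{J_i}$.

A \textbf{wall} is the fixed point set of a reflection. It bounds two convex closed half-spaces. For a set $M$ of walls, $W(M)$ is the group generated by the corresponding reflections. Given a point $y$, let $w_y$ be the shortest element of $W$ such that $y\in w_yK$. The walls between $K$ and $w_yK$ are exactly those which do not contain $y$ and which have $y$ and $K$ on opposite sides.

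For a flat $F$, let $\MF$ be the set of walls which strictly separate two points of $F$. Near each of its points a wall has a product neighbourhood. It follows that a wall meeting $F$ either contains $F$, or belongs to $\MF$ and cuts $F$ along a hyperplane (compare \cite[Lemma~4.1]{CH09}).

\begin{thm}[{\cite[Proposition~4.9]{CH09}}]\label{thm:CH1}
Let $F$ be a flat of $|W|_0$ of positive dimension. Then one of the following holds.
\begin{enumerate}
\item[(i)] There is an infinite set $M\subset\MF$, whose walls cut $F$ along parallel hyperplanes, such that $W(M)$ and $W(\MF\setminus M)$ centralize each other.
\item[(ii)] The group $W(\MF)$ is isomorphic to a product of affine Coxeter groups.
\end{enumerate}
\end{thm}

\begin{thm}[{\cite[Theorem~5]{CH09}}]\label{thm:CH2}
Every flat in the CAT(0) realization of a building lies in an apartment.
\end{thm}

\section{The parabolic subgroup of a flat}\label{sec:parabolic}

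\begin{lem}\label{lem:parabolic}
For every flat $F$ of $|W|_0$ there are $w\in W$ and $J\subset S$ such that $W(\MF)=wW_Jw\inv$ and $F\subset wW_JK$.
\end{lem}

\begin{proof}
Choose $x\in F$ on no wall of $\MF$. After translating $F$, we may assume that $x\in K$. Let $y\in F$. A wall between $K$ and $w_yK$ does not contain $y$, so it does not contain $F$, so it does not contain $x$. It therefore separates $x$ from $y$ and belongs to $\MF$. Conversely, each wall of $\MF$ separates $x$ from some $y\in F$, and then lies between $K$ and $w_yK$.

If $w_y=s_1\cdots s_l$ is reduced, the reflections in the walls between $K$ and $w_yK$ are $s_1$, $s_1s_2s_1$, \dots, $s_1\cdots s_l\cdots s_1$. They generate $\la s_1,\dots,s_l\ra$. So we may take for $J$ the set of letters occurring in reduced words for the elements $w_y$, $y\in F$.
\end{proof}

\begin{lem}\label{lem:proper}
Assume that $(W,S)$ is irreducible and not affine. If $F$ is a flat of dimension at least $2$, then $W(\MF)\ne W$.
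\end{lem}

\begin{proof}
Suppose that $W(\MF)=W$. The group $W$ is infinite, irreducible and not affine, so it is not virtually abelian \cite{dlH87}. Hence we are in case (i) of Theorem~\ref{thm:CH1}. A line of $F$ parallel to the traces of the walls of $M$ is unbounded, so it crosses some wall $\mu\in\MF\setminus M$.

In the geometric representation of $W$, distinct commuting reflections have orthogonal roots. The span $V$ of the roots of the walls of $M$ is therefore invariant under $W(M)$ and fixed by $W(\MF\setminus M)$. So $V$ is $W$--invariant. It is a proper subspace, because it is orthogonal to the root of $\mu$. As $W$ is irreducible, $V$ lies in the radical of the bilinear form \cite[Proposition~6.3]{Hum90}. This is absurd, since $V$ contains a root.
\end{proof}

Let $J\subset S$ have irreducible components $J_1,\dots,J_k$. We call a flat of $|W_J|_0$ \textbf{split} if, for each $i$, either $J_i$ is affine or the projection of the flat to $|W_{J_i}|_0$ has dimension at most $1$.

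\begin{prop}\label{prop:split}
There is a constant $D_0$, depending only on $(W,S)$, with the following property. For every flat $F$ of $|W|_0$ there are $w\in W$, $J\subset S$, and an isometry of $w\inv F$ onto a split flat of $|W_J|_0$ which moves each point by at most $D_0$.
\end{prop}

\begin{proof}
Consider a flat $F'\subset|W_J|_0$ which is not split. Its projection to some non-affine factor $|W_{J_i}|_0$ is a flat of dimension at least $2$. By Lemmas~\ref{lem:parabolic} and~\ref{lem:proper}, this projection lies within $\operatorname{diam}K$ of $u|W_I|_0$, for some $u\in W_{J_i}$ and some $I\subsetneq J_i$. So $u\inv F'$ lies within $\operatorname{diam}K$ of $|W_{J'}|_0$, where $J'=(J\setminus J_i)\cup I$. By Lemma~\ref{lem:flats}(i) it projects isometrically onto a flat of $|W_{J'}|_0$.

Starting from $F'=F$ and $J=S$, we reach a split flat after at most $|S|$ such steps. Thus $D_0=|S|\operatorname{diam}K$ works.
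\end{proof}

\section{Counting orbit points along a flat}\label{sec:count}

The following observation on subgroups of direct products is folklore.

\begin{lem}\label{lem:product}
Let $H$ be a subgroup of a product $P_1\times\dots\times P_N$ of torsion-free groups. There is a set $I$ of at most $\algrk(H)$ indices such that the projection $\pi_I$ to $\prod_{\alpha\in I}P_\alpha$ is injective on $H$.
\end{lem}

\begin{proof}
Take $I$ minimal such that $\pi_I$ is injective on $H$. For each $\alpha\in I$ choose $h_\alpha\ne1$ in $H\cap\ker\pi_{I\setminus\{\alpha\}}$. Then $\pi_I(h_\alpha)$ is a nontrivial element of the factor $P_\alpha$. These elements generate a copy of $\Z^{|I|}$ in $\pi_I(H)\cong H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
For each $J\subset S$ we fix a finite index subgroup $P_J=P_1\times\dots\times P_N$ of $W_J$, with $N\le|S|$, as follows. A non-affine component $J_i$ contributes one factor, a torsion-free finite index subgroup of $W_{J_i}$ given by Selberg's lemma. An affine component contributes its translation subgroup, written as a product of infinite cyclic factors. There are finitely many subsets $J$, so all constants below depend only on $(W,S)$ and $D$.

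Let $B$ be a ball of radius $R\ge1$ in a flat $F$. Take $w$ and $J$ from Proposition~\ref{prop:split}, and let $B'$ be the ball of the split flat which corresponds to $w\inv B$. Suppose that $\gamma\in\Gamma$ and $d(\gamma o,B)\le D$. Then $w\inv\gamma o$ is within $D+D_0$ of $B'\subset|W_J|_0$. Since $P_J$ is cocompact on $|W_J|_0$, we can write
$$w\inv\gamma=pu,\qquad p\in\Omega:=\{p\in P_J\mid d(po,B')\le D'\},\qquad u\in Q,$$
where the constant $D'$ and the finite set $Q\subset W$ depend only on $(W,S)$ and $D$.

We claim that the projection of $\Omega$ to each $P_\alpha$ has at most $C_1R$ elements, for some constant $C_1\ge1$. If $P_\alpha$ comes from a non-affine component, the projection of $B'$ to the corresponding factor is a segment of length at most $2R$. Only $O(R)$ orbit points lie within $D'$ of such a segment. If $P_\alpha$ comes from an affine component, the translation vectors of the elements of $\Omega$ lie in a ball of radius $R+D'$. Each of their coordinates then takes $O(R)$ values. This proves the claim.

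Now fix $u$. If $w\inv\gamma=pu$ and $w\inv\gamma'=p'u$, then $p'p\inv$ belongs to $H:=w\inv\Gamma w\cap P_J$. So the elements $p$ which occur with $u$ lie in one right coset of $H$. The projection $\pi_I$ of Lemma~\ref{lem:product} is injective on this coset, and $|I|\le\algrk(\Gamma)$. At most $(C_1R)^{|I|}$ elements $p$ therefore occur with $u$. The theorem follows with $C=|Q|\,C_1^{|S|}$.
\end{proof}

\section{From Busemann functions to free abelian groups}\label{sec:busemann}

As in \cite{CZ13,Cio14}, abelian subgroups will be found in the centralizer of a well chosen hyperbolic element $\gamma$. In those papers the ambient space supplies a large flat in $\Min(\gamma)$. That flat need not lie in a given convex subset, and the next proposition is a substitute for it. The limiting procedure in its proof is a standard way of retracting onto a parallel set; compare \cite{Le00}.

We write $|\gamma|$ for the translation length. The Busemann function $b$ at the repelling point of $\gamma$ satisfies $b\circ\gamma=b+|\gamma|$.

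\begin{prop}\label{prop:busemann}
Let $\Gamma$ act properly and cocompactly on a proper CAT(0) space $X$. Let $\gamma\in\Gamma$ be hyperbolic, with centralizer $Z$, and let $b$ be a Busemann function at its repelling point. Suppose that $b=f_1+\dots+f_N$, where each $f_\alpha$ is convex and Lipschitz, and $f_\alpha\circ g-f_\alpha$ is constant for every $g\in Z$. Put $f=(f_1,\dots,f_N)$.

Then there is a linear subspace $U\subset\R^N$ such that $f(X)$ lies in a bounded neighbourhood of $U$ and $\algrk(\Gamma)\ge\dim U$.
\end{prop}

\begin{proof}
There is a homomorphism $\tau\colon Z\to\R^N$ with $f\circ g=f+\tau(g)$. Let $a$ be an axis of $\gamma$, with $\gamma a(s)=a(s+|\gamma|)$, and let $P$ be the union of the lines parallel to $a$. The set $P$ is closed, convex and $Z$--invariant, and $b$ is affine along its geodesics \cite[II.2.14]{BH99}. The function $b$ is also affine along every ray towards $a(-\infty)$. If a sum of convex functions is affine, so is each summand. Hence $f$ is affine along all these geodesics.

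We first show that $f(P)=f(X)$. Let $x\in X$, and let $\rho$ be the ray from $x$ to $a(-\infty)$. The points $\rho(j|\gamma|)$ and $\gamma^{-j}x$ stay at bounded distance for $j\ge0$. As $f$ is Lipschitz and $f\circ\rho$ is affine, we get $f(\rho(j|\gamma|))=f(x)-j\tau(\gamma)$. The rays
$$\rho_j(s)=\gamma^j\rho(j|\gamma|+s),\qquad s\ge-j|\gamma|,$$
thus satisfy $f(\rho_j(0))=f(x)$ and $d(\rho_j(s),a(-s))\le d(x,a(0))$. A subsequence converges to a line parallel to $a$, whose origin $y\in P$ satisfies $f(y)=f(x)$.

Among the finitely generated abelian subgroups $A\le Z$ containing $\gamma$, choose one for which the span $U$ of $\tau(A)$ has maximal dimension. Clearly $\algrk(\Gamma)\ge\dim U$. By maximality, the centralizer $Z'\le Z$ of $A$ satisfies $\tau(Z')\subset U$. Let $a_1,\dots,a_r$ generate $A$, and put $M=\bigcap_i\Min(a_i)$.

For $x\in X$, the set $\{y\in P\mid f(y)-f(x)\in U\}$ is nonempty, closed, convex and $A$--invariant. Every element $g$ of $\Gamma$ is semisimple, so $\Min(g)$ meets each nonempty closed convex $g$--invariant set \cite[II.6.2, II.6.10]{BH99}. Intersecting successively with $\Min(a_1),\dots,\Min(a_r)$, we see that our set meets $M$. Hence $f(X)\subset f(M)+U$.

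Finally we use the usual argument for centralizers \cite{Ru01}. Write $X=\Gamma L$ with $L$ compact. If $gL$ meets $M$, then each $g\inv a_ig$ moves some point of $L$ by $|a_i|$. The tuple $(g\inv a_ig)_i$ therefore takes finitely many values, and it determines the coset $Z'g$. So $M\subset Z'L'$ for some compact set $L'$, and $f(X)\subset f(L')+U$.
\end{proof}

\section{Convex subsets of Tits buildings}\label{sec:buildings}

We recall some standard facts; see \cite{BH99,KL97,AB08}. Let $b_\zeta$ be a Busemann function at a point $\zeta$ of the boundary of a complete CAT(0) space, and let $\rho$ be a unit speed ray with endpoint $\eta$. Then
\begin{equation}\label{eq:slope}
\lim_{t\to\infty}b_\zeta(\rho(t))/t=-\cos\angle(\zeta,\eta),
\end{equation}
where $\angle$ is the angular metric.

The boundary of a Euclidean building, with this metric, is a spherical building. Type-preserving automorphisms preserve the types at infinity. The apartments (in the complete system) whose boundary contains a given chamber at infinity cover the building, and any two of them meet. Consequently, if $\zeta$ ranges over the vertices of the smallest closed face containing a boundary point $\xi$, there are numbers $a_\zeta>0$ such that
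\begin{equation}\label{eq:vertices}
b_\xi=\sum_\zeta a_\zeta b_\zeta+\text{constant}.
\end{equation}
Indeed, on each of the apartments just mentioned, this is the expression of the unit vector $\xi$ as a combination of the unit vectors $\zeta$.

\begin{proof}[Proof of Theorem~\ref{thm:building}]
Let $F\subset X$ be a flat of dimension $n\ge1$. By the flat torus and flat plane theorems, it is enough to show that $\algrk(\Gamma)\ge n$. Note that $|\B|_0$ is proper and that $\Gamma$ acts properly on it.

\begin{claim}\label{cl:reduce}
We may assume that $F$ is a split flat in an apartment $\A\cong|W|_0$.
\end{claim}

By Theorem~\ref{thm:CH2}, $F$ lies in an apartment. Proposition~\ref{prop:split} gives a residue $\mathscr R$ of some type $J$, and an $n$--flat $F'$ within $D_0$ of $F$ which is split in an apartment of $\mathscr R$. The realization $|\mathscr R|_0$ of the building $\mathscr R$ is a closed convex subset of $|\B|_0$. Let $X'$ be its intersection with the closed $D_0$--neighbourhood of $X$. This neighbourhood is convex and $\Gamma$--cocompact, and the realizations of the residues of type $J$ form a locally finite $\Gamma$--invariant family. So the stabilizer $\Gamma'$ of $\mathscr R$ acts properly and cocompactly on $X'$. We replace $(\B,\Gamma,X,F)$ by $(\mathscr R,\Gamma',X',F')$. This proves the claim.

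\smallskip
Let $|\B|_0=Y_1\times\dots\times Y_k$ and $\A=\A_1\times\dots\times\A_k$ be the decompositions given by the irreducible components of $S$. The group $\Gamma$ acts on each $Y_i$. A subscript $i$ will denote the $i$-th component of a point or of a group element. Let $F_i\subset\A_i$ be the projection of $F$, and put
$$I_1=\{i\mid\dim F_i=1\},\qquad I_2=\{i\mid\dim F_i\ge2\}.$$
For $i\in I_2$, the space $Y_i$ is a Euclidean building.

Choose an origin in $F$, so that the projections $F\to F_i$, $u\mapsto u_i$, become linear maps. Choose a unit vector $v\in F$ outside finitely many proper subspaces, so that:
\begin{itemize}
\item $v_i\ne0$ for $i\in I_1\cup I_2$;
\item for $i\in I_2$, a wall of $\A_i$ is parallel to $v_i$ only if it is parallel to all of $F_i$.
\end{itemize}
Put $c(t)=tv$, and let $\eta_i\in\partial Y_i$ be the endpoint of $c_i$ for $i\in I_1\cup I_2$. For $i\in I_2$, let $\sigma_i$ be the open face of $\partial Y_i$ containing $\eta_i$. The direction of $u_i$ lies in $\sigma_i$ for all $u\in F$ near $v$. Fix $\varepsilon>0$ such that, for $i\in I_2$, every closed face of the finite complex $\partial\A_i$ which comes within $\varepsilon$ of $\eta_i$ contains $\eta_i$. The same then holds in every apartment of $\partial Y_i$ through $\eta_i$.

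\begin{claim}\label{cl:closing}
There is $\gamma\in\Gamma$ such that, for each $i\in I_1\cup I_2$, the isometry $\gamma_i$ is hyperbolic and its repelling point $\xi_i$ satisfies $\angle(\xi_i,\eta_i)>\pi/2$. Moreover $\angle(\xi_i,\eta_i)>\pi-\varepsilon$ for $i\in I_2$.
\end{claim}

We use a pigeonhole argument, in the spirit of \cite{BaBr95}. Identify $\A$ with $|W|_0$ so that $c(0)\in K$, and put $g_j=w_{c(j)}$ for $j\in\mathbb N$. Since closed half-spaces are convex, the set of walls between $K$ and $g_jK$ increases with $j$. Hence $\ell(g_l)=\ell(g_j)+\ell(g_j\inv g_l)$ for $j\le l$.

The \textbf{cone type} of $g\in W$ is $\mathcal C(g)=\{z\in W\mid\ell(gz)=\ell(g)+\ell(z)\}$. For $z\in\mathcal C(g)$, the set $\mathcal C(gz)$ depends only on $\mathcal C(g)$ and $z$. By the theorem of Brink and Howlett \cite{BrH93}, there are finitely many cone types. Also, $\Gamma$ has finitely many orbits of chambers meeting $X$. Let $T\le W$ be the finite index subgroup of elements whose $i$-th component is a translation for every $i\in I_2$. There is thus an infinite set of integers $j$ on which the cone type of $g_j$, the coset $g_jT$, and the $\Gamma$--orbit of the chamber $g_jK$ are constant. Take $j<l$ in this set, choose $\gamma\in\Gamma$ sending $g_jK$ to $g_lK$, and put $w=g_j\inv g_l\in T$.

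We have $w\in\mathcal C(g_j)$ and $\mathcal C(g_jw)=\mathcal C(g_j)$. By induction, $\mathcal C(g_jw^q)=\mathcal C(g_j)$ and $\ell(w^q)=q\,\ell(w)$ for all $q\ge1$. Therefore $\ell(w_i^q)=q\,\ell(w_i)$ for each $i$. Since the lengths add up, the $W$--distance from the chamber $g_jK$ to its image under $\gamma^q$ is $w^q$. If $x$ is the centre of $g_jK$, it follows that $d(x_i,\gamma_i^qx_i)=d(o_i,w_i^qo_i)$. Dividing by $q$ and letting $q\to\infty$, we obtain
$$|\gamma_i|\ge\kappa_i\,d(x_i,\gamma_ix_i)$$
for a constant $\kappa_i\in(0,1]$ which is independent of $j$ and $l$. For $i\in I_2$ we may take $\kappa_i=1$, because $w_i$ is a translation.

Let $\Delta=\operatorname{diam}K$. The points $x$ and $\gamma x$ are within $\Delta$ of $c(j)$ and $c(l)$, so
$$|\gamma_i|\ge\kappa_i|v_i|(l-j)-2\Delta.$$
The isometry $\gamma$ is semisimple, hence so is each $\gamma_i$ \cite[II.6.9]{BH99}. Thus $\gamma_i$ is hyperbolic for all $i\in I_1\cup I_2$ once $l-j$ is large. As $b_{\xi_i}(\gamma_ix_i)-b_{\xi_i}(x_i)=|\gamma_i|$, we get
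$$b_{\xi_i}(c_i(l))-b_{\xi_i}(c_i(j))\ge\kappa_i|v_i|(l-j)-4\Delta.$$
The function $b_{\xi_i}\circ c_i$ is convex, so its asymptotic slope is at least its average slope on $[j,l]$. By \eqref{eq:slope},
$$-\cos\angle(\xi_i,\eta_i)\ge\kappa_i-\frac{4\Delta}{|v_i|(l-j)}.$$
The claim follows by taking $l-j$ large.

\begin{claim}\label{cl:decompose}
The Busemann function $b$ at the repelling point of $\gamma$ has a decomposition on $X$ as in Proposition~\ref{prop:busemann}. Among the summands are positive multiples of $b_{\xi_i}$ for $i\in I_1$, and of $b_\zeta$ for every vertex $\zeta$ of the smallest closed face containing $\xi_i$, $i\in I_2$.
\end{claim}

The element $\gamma$ has an axis in $X$. Up to a constant, $b=\sum_i(|\gamma_i|/|\gamma|)\,b_{\xi_i}$, where $i$ ranges over the factors on which $\gamma_i$ is hyperbolic and $\xi_i$ is the repelling point of $\gamma_i$. Expand the terms with $i\in I_2$ by \eqref{eq:vertices}. All summands are convex and Lipschitz. The centralizer of $\gamma$ fixes every $\xi_i$. Since it preserves types, it also fixes every $\zeta$. It therefore changes each summand by a constant, as required.

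\begin{claim}
The subspace $U$ given by Proposition~\ref{prop:busemann} has dimension at least $n$.
\end{claim}

For $u\in F$ put $f^\infty(u)=\lim_{t\to\infty}f(tu)/t$. Then $f^\infty(u)\in U$. We compute some coordinates of $f^\infty(u)$ by \eqref{eq:slope}, for $u$ in a small neighbourhood of $v$.

If $i\in I_1$, the coordinate coming from $b_{\xi_i}$ is a positive multiple of $|u_i|$, by Claim~\ref{cl:closing}. Near $v$, this agrees with a linear form on $F$ whose kernel is $\{u\mid u_i=0\}$.

If $i\in I_2$, take an apartment of $\partial Y_i$ containing $\sigma_i$ and $\xi_i$, and view it as the unit sphere of a Euclidean space. The antipode $-\xi_i$ is within $\varepsilon$ of $\eta_i$. So the smallest closed face containing $-\xi_i$ contains $\eta_i$, and hence $\sigma_i$. The vertices $\zeta$ of $-\sigma_i$ are therefore among those of Claim~\ref{cl:decompose}. Since the direction of $u_i$ lies in $\sigma_i$, we may identify $F_i$ with a subspace of the span of $\sigma_i$, and the coordinate coming from $b_\zeta$ is a positive multiple of $-\la\zeta,u_i\ra$. These vertices form a basis of the span of $\sigma_i$. We thus obtain linear forms on $F$ whose common kernel is $\{u\mid u_i=0\}$.

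A vector $u\in F$ with $u_i=0$ for all $i\in I_1\cup I_2$ is zero. So, near $v$, the selected coordinates of $f^\infty$ agree with an injective linear map on $F$. A linear projection of $U$ therefore contains an open subset of an $n$-dimensional space. This proves the claim.

\smallskip
By Proposition~\ref{prop:busemann}, we conclude that $\algrk(\Gamma)\ge n$.
\end{proof}

\section{An undistorted subgroup}\label{sec:example}

Fix $m\ge7$; the indices of the generators below lie in $\Z/m$. Let
$$A_0=\la a_1,\dots,a_m\mid[a_k,a_{k+1}]=1\ra,$$
let $h\colon A_0\to\Z$ send every $a_k$ to $1$, and put $\Gamma=\ker h$ and $e_k=a_ka_{k+1}\inv$. Bestvina and Brady \cite{BB97} proved that $\Gamma$ is finitely generated and not finitely presented. By Dicks and Leary \cite{DL99},
\begin{equation}\label{eq:DL}
\Gamma=\la e_1,\dots,e_m\mid e_1^le_2^l\cdots e_m^l=1\text{ for all }l\in\Z\ra.
\end{equation}

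The group $\Gamma$ does not contain $\Z^2$. Indeed, by the centralizer theorem of Servatius \cite{Se89}, a copy of $\Z^2$ in $A_0$ is conjugate into a subgroup spanned by a join of the $m$-cycle, hence into some $\la a_k\ra\times\la a_{k-1},a_{k+1}\ra$. The subgroup $\Gamma$ is normal and meets $\la a_k\ra$ trivially. Its intersection with this product therefore embeds in the free group $\la a_{k-1},a_{k+1}\ra$.

Every right-angled Artin group has finite index in a right-angled Coxeter group \cite{DJ00}. To prove Theorem~\ref{thm:example}, it is thus enough to embed $\Gamma$ without distortion in a right-angled Artin group. We build one from the chords of a polygon, much as Crisp and Wiest \cite{CW04} do from curves on a surface.

Label the vertices of a regular $m$-gon cyclically by $\Z/m$. A \textbf{chord} is a closed segment $[i,j]$ joining two distinct vertices; sides are allowed. Let $A$ be the right-angled Artin group with one generator $y_{ij}=y_{ji}\inv$ for each chord, two generators commuting when their chords meet.

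\begin{lem}\label{lem:embedding}
There are homomorphisms $\phi\colon\Gamma\to A$ and $r\colon A\to A_0$ given by
$$\phi(e_i)=\prod_{j\ne i}y_{ij},\qquad r(y_{k,k-1})=a_k,\qquad r(y_{ij})=1\ \text{ if $[i,j]$ is not a side}.$$
The composite $r\phi$ is the inclusion of $\Gamma$ in $A_0$.
\end{lem}

\begin{proof}
The factors of $\phi(e_i)$ commute with each other. We show by induction on $k=1,\dots,m$ that
$$\phi(e_1)^l\cdots\phi(e_k)^l=\prod_{1\le i\le k<j\le m}y_{ij}^l,$$
with the factors ordered by increasing $i$. If $i\le i'\le k<j$, the chords $[i,k+1]$ and $[i',j]$ meet. So each factor $y_{i,k+1}^l$ commutes with all the factors to its right, and cancels against the factor $y_{k+1,i}^l$ of $\phi(e_{k+1})^l$. This is the inductive step. For $k=m$ the product is empty, so $\phi$ is well defined by \eqref{eq:DL}.

Two distinct sides meet only if they are consecutive, so $r$ is well defined. Finally $r\phi(e_i)=r(y_{i,i-1})\,r(y_{i,i+1})=a_ia_{i+1}\inv$.
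\end{proof}

For a chord $[i,j]$ put $A_{ij}=\la a_i,a_{i+1},a_j,a_{j+1}\ra\le A_0$. If a chord meets $[i,j]$, then $r$ sends its generator into $A_{ij}$. Let $E$ be a left coset of $A_{ij}$. Given a word in the generators of $A$, count with signs the letters $y_{ij}^{\pm1}$ for which the preceding prefix is sent into $E$ by $r$. By the previous remark, this count is unchanged by free cancellations and by the commutation relations. It defines a function $\delta_{ij}^E\colon A\to\Z$. Each letter is counted for exactly one chord and one coset, so the word length $|z|_A$ satisfies
\begin{equation}\label{eq:lower}
\sum_{[i,j]}\ \sum_{E\in A_0/A_{ij}}|\delta_{ij}^E(z)|\le|z|_A\qquad\text{for all }z\in A.
\end{equation}

\begin{prop}\label{prop:undistorted}
Every $g\in\Gamma$ has length at most $(3m+1)\,|\phi(g)|_A$ in the generators $e_k$.
\end{prop}

\begin{proof}
Let $g\ne1$, and let $a_{k_1}^{\pm1}\cdots a_{k_N}^{\pm1}$ be a shortest word for $g$ in $A_0$. Since $g=r\phi(g)$, we have $N\le|\phi(g)|_A$. Let $c_t$ be the prefix of length $t$ and put $h_t=h(c_t)$, so that $h_0=h_N=0$. We will use the identity
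\begin{equation}\label{eq:turn}
a_k^la_{k'}^{-l}=e_k^le_{k+1}^l\cdots e_{k'-1}^l,
\end{equation}
whose right-hand side has fewer than $m$ factors.

Cut the word, from left to right, into maximal blocks $u_1,\dots,u_s$, each of which uses only three consecutive generators $a_{z_q-1},a_{z_q},a_{z_q+1}$. Let $0=t_0<\dots<t_s=N$ be the cut points, and put $N_q=t_q-t_{q-1}$ and $H_q=h_{t_q}$.

\setcounter{claim}{0}
\begin{claim}\label{cl:upper}
The length of $g$ in the generators $e_k$ is at most $N+m\sum_{0<q<s}|H_q|$.
\end{claim}

The element $g$ is the alternating product of the elements $a_{z_q}^{H_{q-1}}u_qa_{z_q}^{-H_q}$ and $a_{z_q}^{H_q}a_{z_{q+1}}^{-H_q}$. The generator $a_{z_q}$ commutes with all letters of $u_q$. So the first element is obtained from $u_q$ by replacing each $a_k$ with $a_ka_{z_q}\inv\in\{e_{z_q-1},1,e_{z_q}\inv\}$, and it has length at most $N_q$. The second has length at most $m|H_q|$, by \eqref{eq:turn}.

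\begin{claim}\label{cl:formula}
Let $\chi$ be the indicator function of the cyclic arc $\{i+1,\dots,j\}$. Then
$$\delta_{ij}^E(\phi(g))=\sum_{0<t<N,\ c_t\in E}h_t\big(\chi(k_{t+1})-\chi(k_t)\big).$$
\end{claim}

We have $g=\prod_{t=1}^{N-1}a_{k_t}^{h_t}a_{k_{t+1}}^{-h_t}$, and the product of the first $t-1$ factors is $c_ta_{k_t}^{-h_t}$. Expand each factor by \eqref{eq:turn} and apply $\phi$. A power $e_k^{h_t}$ in the $t$-th factor starts at $c_ta_k^{-h_t}$. Hence $r$ sends all the prefixes ending within $\phi(e_k^{h_t})$ into $c_t\la a_k,a_{k+1}\ra$. If $c_t\in E$, this power contributes $h_t$ to the count when $k=i$, and $-h_t$ when $k=j$. In all other cases it contributes nothing. Since $\chi(k+1)-\chi(k)$ equals $1$ for $k=i$, $-1$ for $k=j$, and $0$ otherwise, the claim follows by telescoping within each factor.

\begin{claim}\label{cl:crossing}
For $0<q<s$ there are a chord $[i,j]$ and a coset $E$ of $A_{ij}$ such that $\{t\mid c_t\in E\}$ is a nonempty subset of $(t_{q-1},t_q]$ and $|\delta_{ij}^E(\phi(g))|\ge|H_q|-2N_q$.
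\end{claim}

By maximality of $u_q$, the indices $k_t$ with $t_{q-1}<t\le t_q+1$ do not lie among three consecutive elements of $\Z/m$. As $m\ge7$, two of them, say $k$ and $k'$, are at cyclic distance at least $3$. Put $i=k+1$ and $j=k'+1$. Then $k$ and $k'$ lie outside $\Lambda=\{i,i+1,j,j+1\}$, and $\chi(k)\ne\chi(k')$. Hence there are positions $t_{q-1}<p<p'\le t_q+1$ such that
$$k_p,k_{p'}\notin\Lambda,\qquad\chi(k_p)\ne\chi(k_{p'}),\qquad k_t\in\Lambda\ \text{ for }p<t<p'.$$
Let $E=c_pA_{ij}$. A shortest word for an element of $A_{ij}$ uses only the generators of $A_{ij}$. So $c_t\in E$ exactly when $p\le t<p'$. Claim~\ref{cl:formula} and summation by parts give
$$\delta_{ij}^E(\phi(g))=h_{p'-1}\chi(k_{p'})-h_p\chi(k_p)-\sum_{p<t<p'}(h_t-h_{t-1})\chi(k_t).$$
Exactly one of $\chi(k_p)$ and $\chi(k_{p'})$ equals $1$. Both $h_p$ and $h_{p'-1}$ are within $N_q$ of $H_q$, and the last sum has absolute value at most $N_q$. This proves the claim.

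\smallskip
The pair $([i,j],E)$ of Claim~\ref{cl:crossing} determines $q$, so these pairs are distinct. By \eqref{eq:lower},
$$\sum_{0<q<s}|H_q|\le|\phi(g)|_A+2N\le3\,|\phi(g)|_A.$$
The proposition now follows from Claim~\ref{cl:upper}.
\end{proof}

By Lemma~\ref{lem:embedding} and Proposition~\ref{prop:undistorted}, $\phi(\Gamma)$ is an undistorted subgroup of $A$ isomorphic to $\Gamma$. This completes the proof of Theorem~\ref{thm:example}.

\begin{thebibliography}{BaBr95}

\bibitem[AB08]{AB08} P.~Abramenko and K.~S.~Brown, \emph{Buildings: theory and applications}, Grad. Texts in Math. 248, Springer, 2008.

\bibitem[AH26]{AH26} P.~Azuelos and M.~Hagen, \emph{Periodic quasiflats in hierarchically hyperbolic spaces}, arXiv:2608.01513.

\bibitem[BaBr95]{BaBr95} W.~Ballmann and M.~Brin, \emph{Orbihedra of nonpositive curvature}, Publ. Math. IH\'ES 82 (1995), 169--209.

\bibitem[BB97]{BB97} M.~Bestvina and N.~Brady, \emph{Morse theory and finiteness properties of groups}, Invent. Math. 129 (1997), 445--470.

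\bibitem[BH99]{BH99} M.~R.~Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Grundlehren Math. Wiss. 319, Springer, 1999.

\bibitem[BrH93]{BrH93} B.~Brink and R.~B.~Howlett, \emph{A finiteness property and an automatic structure for Coxeter groups}, Math. Ann. 296 (1993), 179--190.

\bibitem[CH09]{CH09} P.-E.~Caprace and F.~Haglund, \emph{On geometric flats in the CAT(0) realization of Coxeter groups and Tits buildings}, Canad. J. Math. 61 (2009), 740--761. Numbering as in arXiv:math/0607741.

\bibitem[CZ13]{CZ13} P.-E.~Caprace and G.~Zadnik, \emph{Regular elements in CAT(0) groups}, Groups Geom. Dyn. 7 (2013), 535--541.

\bibitem[Cio14]{Cio14} C.~Ciobotaru, \emph{The flat closing problem for buildings}, Algebr. Geom. Topol. 14 (2014), 3089--3096.

\bibitem[CW04]{CW04} J.~Crisp and B.~Wiest, \emph{Embeddings of graph braid and surface groups in right-angled Artin groups and braid groups}, Algebr. Geom. Topol. 4 (2004), 439--472.

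\bibitem[Da08]{Da08} M.~W.~Davis, \emph{The geometry and topology of Coxeter groups}, Princeton Univ. Press, 2008.

\bibitem[DJ00]{DJ00} M.~W.~Davis and T.~Januszkiewicz, \emph{Right-angled Artin groups are commensurable with right-angled Coxeter groups}, J. Pure Appl. Algebra 153 (2000), 229--235.

\bibitem[DL99]{DL99} W.~Dicks and I.~J.~Leary, \emph{Presentations for subgroups of Artin groups}, Proc. Amer. Math. Soc. 127 (1999), 343--348.

\bibitem[Gen17]{Gen17} A.~Genevois, \emph{Algebraic characterisation of relatively hyperbolic special groups}, arXiv:1709.01258.

\bibitem[Gro93]{Gro93} M.~Gromov, \emph{Asymptotic invariants of infinite groups}, in: Geometric group theory, Vol.~2, London Math. Soc. Lecture Note Ser. 182, 1993.

\bibitem[dlH87]{dlH87} P.~de la Harpe, \emph{Groupes de Coxeter infinis non affines}, Exposition. Math. 5 (1987), 91--96.

\bibitem[Hum90]{Hum90} J.~E.~Humphreys, \emph{Reflection groups and Coxeter groups}, Cambridge Univ. Press, 1990.

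\bibitem[KL97]{KL97} B.~Kleiner and B.~Leeb, \emph{Rigidity of quasi-isometries for symmetric spaces and Euclidean buildings}, Publ. Math. IH\'ES 86 (1997), 115--197.

\bibitem[Le00]{Le00} B.~Leeb, \emph{A characterization of irreducible symmetric spaces and Euclidean buildings of higher rank by their asymptotic geometry}, Bonner Math. Schriften 326, 2000.

\bibitem[Mar25]{Mar25} B.~Martelli, \emph{A 4-dimensional pseudo-Anosov homeomorphism}, arXiv:2511.10530.

\bibitem[Ru01]{Ru01} K.~Ruane, \emph{Dynamics of the action of a CAT(0) group on the boundary}, Geom. Dedicata 84 (2001), 81--99.

\bibitem[Se89]{Se89} H.~Servatius, \emph{Automorphisms of graph groups}, J. Algebra 126 (1989), 34--60.

\bibitem[Tr17]{Tr17} H.~C.~Tran, \emph{Geometric embedding properties of Bestvina--Brady subgroups}, Algebr. Geom. Topol. 17 (2017), 2499--2510.

\end{thebibliography}

\end{document}
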